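\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Counterexample}[Theorem]{Counterexample}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{On nilpotent closures of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

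\begin{abstract}
Let $K$ be a function field in at least two variables over a perfect field of characteristic $p>0$. We prove that the maximal nilpotent extension $K^\nil$ of $K$ interprets arithmetic, hence is undecidable, and that it is not a large field. Both results rest on a diophantine definition of the maximal $p$-extension of $K$ in $K^\nil$. When $K$ is finitely generated and $p$ is odd, we show further that $K$ itself is definable in $K^\nil$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
A field $E$ is \emph{large}, or \emph{ample}, if every smooth curve over $E$ that has a rational point has infinitely many \cite{Pop}. Two well known problems ask whether the abelian and the solvable closure of $\Q$ are large, and whether their first-order theories are decidable; see the surveys \cite{BF} and \cite{Koe}. The same problems arise for every infinite finitely generated field $K$ and each term of the tower
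\[
K^{\mathrm{ab}}\subseteq K^\nil\subseteq K^{\mathrm{solv}} .
\]
Here $K^\nil$, the \emph{nilpotent closure}, is the compositum of all finite Galois extensions of $K$ with nilpotent Galois group.

The usual approach to undecidability of infinite algebraic extensions uses norm equations, following J.~Robinson \cite{Rob49} and Rumely \cite{Rum}. It was developed by Videla \cite{Vid} and Shlapentokh \cite{Shl} over $\Q$, and by Mart\'inez-Ranero, Salcedo and Utreras \cite{MSU} over $\F_p(t)$. It needs a prime $\ell$ for which the $\ell$-parts of suitable local degrees stay bounded. The nilpotent closure contains the maximal $\ell$-extension $K(\ell)$ for every $\ell$, so this approach does not apply to it directly.

\medskip
We solve both problems for the nilpotent closure of a function field $K$ in at least two variables over a perfect field of characteristic $p>0$. This includes every finitely generated field of positive characteristic that is neither finite nor global. The results do not cover global fields, characteristic zero, or solvable closures.

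\smallskip
In Section \ref{secAS} we construct a system of Artin--Schreier equations over $K$ that has only trivial solutions in Galois extensions of degree prime to $p$, see \ref{NoSolutions}. In Section \ref{secDioph} we deduce that $K(p)$ is diophantine in $K^\nil$ (Theorem \ref{Dioph}). As a consequence, $K^\nil$ is not large (\ref{NotLarge}).

\smallskip
Norm equations of degree $\ell\neq p$ do carry information over $K(p)$. In Section \ref{secNorm} we combine them with the predicate for $\ell$-th powers of $K^\nil$ to obtain a definable family of finite Galois modules of unbounded dimension, see \ref{Span}. In Section \ref{secArith} we use this family to interpret $(\N,+,\cdot)$, which shows that $K^\nil$ is undecidable (Theorem \ref{Arithmetic}). Finally, for $K$ finitely generated and $p$ odd, we prove in Theorem \ref{BaseField} that $K$ is definable in $K^\nil$. All of this also holds for some bigger fields, for example the compositum of $K(p)$ with all finite Galois extensions of $K$ of degree prime to $p$.

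\smallskip
Several of the tools have precedents. Artin--Schreier equations were used in diophantine definitions by Pheidas \cite{Phe}, and \ref{NoSolutions} is in the spirit of Oesterl\'e's finiteness results for rational points of unipotent groups \cite{Oes}. Obtaining undecidability from a definable family of finite sets goes back to \cite{Rob62}. In Section \ref{secBase} we intersect inductive sets as in \cite{Rob49}, and we detect valuations by Pfister forms and the cohomological Hasse principle, as Dittmann and Pop do for finitely generated fields \cite{DP}.

\medskip\noindent
Throughout, $k$ is a perfect field of characteristic $p>0$ and $K$ is a finitely generated extension of $k$ of transcendence degree $n\geq 2$. We work in a fixed separable closure of $K$ and write $\wp(x)=x^p-x$. \emph{Definable} means definable in the language of rings with parameters from $K$, and \emph{diophantine} means existentially definable.

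\section{Artin--Schreier equations in extensions of degree prime to $p$}\label{secAS}

\noindent
We study the equations $\wp(z)=cb^p$ with $c\in K$. A pole of $b$ makes $c$ a $p$-th power in the residue field. As $n\geq 2$, the residue fields of prime divisors are imperfect, so finitely many such equations can exclude all poles.

\begin{Observation}\label{Pole}
Let $(L,w)$ be a valued field of characteristic $p$. Let $b,c,z\in L$ satisfy $\wp(z)=cb^p$, $w(c)\geq 0$ and $w(b)<0$. Then the residue of $c$ is a $p$-th power.
\end{Observation}

\begin{proof}
The element $u=z/b$ satisfies $u^p-b^{1-p}u=c$, and $w(b^{1-p})>0$. Hence $u$ lies in the valuation ring and $\bar u^p=\bar c$.
\end{proof}

\begin{Proposition}\label{Integral}
Let $A=k[c_1,\dots,c_m]$ be a normal domain with fraction field $K$. Let $L/K$ be a finite Galois extension of degree prime to $p$. If $b\in L$ and $c_ib^p\in\wp(L)$ for all $i$, then $b$ is integral over $A$.
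\end{Proposition}

\begin{proof}
The integral closure $B$ of $A$ in $L$ is a normal domain and is finite over $A$. If $b\notin B$, then $b\notin B_{\mathfrak q}$ for some prime $\mathfrak q$ of height one. Put $\mathfrak p=\mathfrak q\cap A$. Then $\dim A/\mathfrak p=\dim B/\mathfrak q=n-1$, so $A_{\mathfrak p}$ is a discrete valuation ring. Since $L/K$ is Galois, the degree of the residue extension $\kappa(\mathfrak q)/\kappa(\mathfrak p)$ divides $[L:K]$. In particular this extension is separable.

By \ref{Pole}, each $\bar c_i$ is a $p$-th power in $\kappa(\mathfrak q)$, and therefore in $\kappa(\mathfrak p)$. Thus $\kappa(\mathfrak p)=k(\bar c_1,\dots,\bar c_m)$ is perfect. This is impossible for a finitely generated extension of $k$ of transcendence degree $n-1\geq 1$.
\end{proof}

\begin{Corollary}\label{NoSolutions}
There is a finite set $C\subseteq K$ with the following property. If $L/K$ is a finite Galois extension of degree prime to $p$, and $b\in L$ satisfies $cb^p\in\wp(L)$ for all $c\in C$, then $b=0$.
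\end{Corollary}

\begin{proof}
Let $t_1,\dots,t_n$ be a transcendence basis of $K/k$ and put $t_0=1$. For $0\leq i\leq n$ let $R_i=k[t_0/t_i,\dots,t_n/t_i]$. The integral closure $A_i$ of $R_i$ in $K$ is a finitely generated normal $k$-algebra with fraction field $K$. Choose a finite set $C_0$ that contains a set of generators of each $A_i$, and let $C=C_0\cup t_1^pC_0$.

If $b$ is as in the statement, then by \ref{Integral} both $b$ and $t_1b$ are integral over every $R_i$. Their minimal polynomials over $k(t_1,\dots,t_n)$ therefore have coefficients in $\bigcap_iR_i=k$. So $b$ and $t_1b$ are algebraic over $k$, which forces $b=0$.
\end{proof}

\begin{Counterexample}\label{OneVariable}
Proposition \ref{Integral} fails in one variable. Take $A=\F_p[t]$ and $b$ with $b^{1-p}=1-t$. Then $b$ generates a cyclic extension of $\F_p(t)$ of degree $p-1$ and $\wp(b)=tb^p$, but $b$ has a pole above $t=1$.
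\end{Counterexample}

\section{The maximal $p$-extension is diophantine}\label{secDioph}

\noindent
We now pass from extensions of degree prime to $p$ to their composita with $K(p)$.

\begin{Notation}\label{Setup}
Let $P=K(p)$ be the compositum of all finite Galois extensions of $K$ of $p$-power degree. Recall that $\wp(P)=P$. Put $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. In both cases $P$ contains a primitive $\ell$-th root of unity $\zeta$.

Fix a Galois extension $T/K$ that contains all cyclic extensions of $K$ of degree $\ell$, and all of whose finite subextensions have degree prime to $p$. Note that $T\neq K$, since $K$ is Hilbertian. We set
\[
E=TP,\qquad\text{so that}\qquad \Gal(E/K)=\Gal(E/T)\times\Gal(E/P).
\]
A finite nilpotent group is the direct product of its Sylow subgroups. Hence $E=K^\nil$ is of this form, with $T$ the compositum of the fields $K(r)$ for the primes $r\neq p$.
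\end{Notation}

\begin{Theorem}\label{Dioph}
The field $P$ is diophantine in $E$. Explicitly, for $C$ as in \ref{NoSolutions},
\[
P=\{b\in E\mid cb^p\in\wp(E)\text{ for all }c\in C\}.
\]
\end{Theorem}

\begin{proof}
The inclusion $\subseteq$ holds because $\wp(P)=P$. For the converse, take finite Galois subextensions $T_0$ of $T/K$ and $P_0$ of $P/K$, and let $L=T_0P_0$. Write $\Gal(L/K)=N\times H$, where $N=\Gal(L/T_0)$ is a $p$-group and $H=\Gal(L/P_0)$ has order prime to $p$. The set
\[
D=\{(b,(z_c)_{c\in C})\in L\times L^C\mid \wp(z_c)=cb^p\text{ for all }c\in C\}
\]
is an $\F_p[N\times H]$-module. As $E$ is the union of such fields $L$, it suffices to show that $H$ acts trivially on $D$.

Consider the central idempotent $e=1-|H|^{-1}\sum_{\sigma\in H}\sigma$. An element of $eD$ that is fixed by $N$ has its coordinates in $T_0$. By \ref{NoSolutions} it has $b=0$, and so all $z_c$ lie in $\F_p$. It is then fixed by $H$, hence killed by $e$, hence zero. A finite $p$-group acting linearly on a nonzero $\F_p$-vector space fixes a nonzero vector. Therefore $eD=0$, as required.
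\end{proof}

\begin{Corollary}\label{NotLarge}
The field $E$ is not large. In particular $K^\nil$ is not large.
\end{Corollary}

\begin{proof}
Pick $\alpha\in E\setminus P$. The equations
\[
\wp(z_c)=cb^p,\qquad \wp(z'_c)=c(\alpha b)^p\qquad(c\in C)
\]
define a finite \'etale cover of the affine line with coordinate $b$. This is a smooth curve over $E$, and the origin is a rational point of it. By \ref{Dioph}, at each rational point both $b$ and $\alpha b$ lie in $P$, so $b=0$. Hence the curve has only finitely many rational points.
\end{proof}

\section{Finite Galois modules from norm equations}\label{secNorm}

\noindent
The aim of this section is \ref{Span}, which says that the Galois module generated by a class in $P^\times/P^{\times\ell}$ is uniformly definable in $E$.

\begin{Notation}\label{Symbols}
For a field $L$ containing $\zeta$ we regard $V_L=L^\times/L^{\times\ell}$ as an $\F_\ell$-vector space, and we write $[f]$ for the class of $f$. The symbol $(f,g)\in\Br(L)$ of degree $\ell$ is bilinear and skew-symmetric on $V_L$. It vanishes if and only if $g$ is a norm from $L(f^{1/\ell})$, see \cite[\S4.7]{GS}. Its vanishing is thus a first-order condition on $f$ and $g$ in $L$.

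We abbreviate $V=V_P$. If $K(\zeta)\subseteq L\subseteq P$, then all finite subextensions of $P/L$ have degree prime to $\ell$. Hence the maps $V_L\to V$ and $\Br(L)[\ell]\to\Br(P)$ are injective, and we treat them as inclusions. By \ref{Dioph}, the set
\[
X=P^\times\cap E^{\times\ell}
\]
is definable in $E$.
\end{Notation}

\begin{Lemma}\label{Inert}
Let $M/K$ be a finite separable extension with $\zeta\in M$, and let $G$ be a group of $K$-automorphisms of $M$. Suppose $f\in M^\times$ is not an $\ell$-th power. Then there are infinitely many normalised discrete valuations $v$ of $M$ such that $v$ is inert in $M(f^{1/\ell})$ and the valuations $v\circ\sigma$, $\sigma\in G$, are pairwise distinct.
\end{Lemma}

\begin{proof}
Let $t_1,\dots,t_n$ be a separating transcendence basis of $K/k$. The field $F=k(t_1,\dots,t_{n-1})$ is Hilbertian, being a finitely generated transcendental extension of a field \cite[Theorem 13.4.2]{FJ}. Write $M=K(\theta_0)$ and put $\theta=\theta_0^p+t_n$. Then $\sigma\theta\neq\theta$ for $1\neq\sigma\in G$. Moreover $d\theta=dt_n$ spans $\Omega_{M/F}$, so $M(f^{1/\ell})$ is a finite separable extension of $F(\theta)$.

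By Hilbertianity, for infinitely many $a\in F$ the $(\theta-a)$-adic valuation of $F(\theta)$ is inert in $M(f^{1/\ell})$. Its extension $v$ to $M$ is then inert in $M(f^{1/\ell})$ as well. After discarding finitely many $a$, we have $v(\sigma\theta-\theta)=0$ for all $\sigma\neq1$. This gives $v(\sigma(\theta-a))=0<v(\theta-a)$, so $v\circ\sigma\neq v$.
\end{proof}

\begin{Proposition}\label{Norms}
Let $U\subseteq W$ be finite subspaces of $V$. There is $g\in P^\times$ with
\[
U=\{[f]\in W\mid (f,g)=0\}.
\]
If $U$ is stable under $\Gal(P/K)$, then $g$ can be chosen in $X$.
\end{Proposition}

\begin{proof}
Take a finite Galois subextension $L$ of $P/K$ with $\zeta\in L$ and $W\subseteq V_L$. Let $M=L(U^{1/\ell})$. If $U$ is Galois stable, then $M/K$ is Galois and we put $G=\Gal(M/K)$. Otherwise we put $G=\Gal(M/L)$. Define $\chi\colon G\to\{\pm1\}$ by $\chi=1$ if $\ell=2$, and by $\sigma\zeta=\zeta^{\chi(\sigma)}$ if $\ell=3$.

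Let $f$ range over representatives in $L^\times$ of the classes in $W\setminus U$. By Kummer theory no such $f$ is an $\ell$-th power in $M$. Choose valuations $v_f$ as in \ref{Inert}, lying in distinct $G$-orbits. By weak approximation there is $y\in M^\times$ with $v_f(y)=1$ and $v_f(\sigma y)=0$ for all $f$ and all $\sigma\neq1$. Put
\[
g=\prod_{\sigma\in G}\sigma(y)^{\chi(\sigma)} .
\]
Since $\chi$ is trivial on $\Gal(M/L)$, the element $g$ is a norm from $M$ to $L$. So it is a norm from $L(u^{1/\ell})$ for every $[u]\in U$, that is, $(u,g)=0$. On the other hand $v_f(g)=1$, whereas all norms from $M(f^{1/\ell})$ to $M$ have $v_f$-value divisible by $\ell$. Hence $(f,g)$ is nonzero over $M$. It is then nonzero over $L$, and so over $P$ by \ref{Symbols}.

Now suppose $G=\Gal(M/K)$. Then $\tau g=g^{\chi(\tau)}$ for all $\tau\in G$, so $g\in K(\zeta)$. Let $\gamma^\ell=g$. We must show $\gamma\in E$, and we may assume $\gamma\notin K(\zeta)$. If $\zeta\in K$, then $K(\gamma)/K$ is cyclic of degree $\ell$, so $\gamma\in T$. If $\zeta\notin K$, then $\ell=3$. In this case $K(\zeta,\gamma)$ has the commuting $K$-automorphisms
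\[
(\zeta,\gamma)\mapsto(\zeta^{-1},\gamma^{-1})\qquad\text{and}\qquad(\zeta,\gamma)\mapsto(\zeta,\zeta\gamma).
\]
It is therefore cyclic of degree $6$ over $K$ and is contained in $TP$.
\end{proof}

\noindent
For $h\in P^\times$ let $Z(h)$ be the subspace of $V$ spanned by the classes of the $K$-conjugates of $h$. This is a finite set.

\begin{Corollary}\label{Span}
For all $h\in P^\times$ we have
\[
Z(h)=\{[f]\in V\mid \text{for all } g\in X,\ (h,g)=0\text{ implies }(f,g)=0\}.
\]
The dimensions of the spaces $Z(h)$ are unbounded.
\end{Corollary}

\begin{proof}
Let $g\in X$. The field $P(g^{1/\ell})$ lies in $E$ and is Galois over $P$. By the product decomposition in \ref{Setup} it is also Galois over $K$. Its group of norms to $P$ is thus stable under $\Gal(P/K)$. So $(h,g)=0$ implies $(\sigma h,g)=0$ for all $\sigma$, which gives the inclusion $\subseteq$. For the other inclusion, given $[f]\notin Z(h)$, apply \ref{Norms} to $U=Z(h)$ and the span $W$ of $U$ and $[f]$.

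The extension $P/K$ is infinite. Indeed, for a normalised discrete valuation of $K$, elements with distinct negative values prime to $p$ are linearly independent modulo $\wp(K)$. Let $L$ be a finite Galois subextension of $P/K$ containing $\zeta$. By \ref{Inert}, $L$ has a discrete valuation $v$ with $[L:K]$ distinct conjugates. Choose $h\in L$ with $v(h)=1$ and $v(\sigma h)=0$ for $1\neq\sigma\in\Gal(L/K)$. The conjugates of $v$ show that the classes $[\sigma h]$ are linearly independent. Hence $\dim Z(h)=[L:K]$, and this is arbitrarily large.
\end{proof}

\section{Nilpotent closures interpret arithmetic}\label{secArith}

\noindent
We represent natural numbers as dimensions of finite subspaces of $V$, which we now write additively. Two facts from linear algebra are needed.

\begin{Observation}\label{LinAlg}
Let $W,W'$ be finite subspaces of $V$.
\begin{enumerate}[(i)]
\item $\dim W=\dim W'$ if and only if $W$ and $W'$ have a common complement in $W+W'$.
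\item Suppose $\dim W=\dim W'$ and $W\cap W'=0$. Given common complements $\Gamma_1,\Gamma_2$ as in (i), call a subspace $S$ of $W$ \emph{stable} if
\[
(S+\Gamma_1)\cap W'=(S+\Gamma_2)\cap W' .
\]
An integer $d\geq1$ divides $\dim W$ if and only if $\Gamma_1,\Gamma_2$ can be chosen so that $\dim S'=\dim S+d$ whenever $S\subsetneq S'$ are stable and no stable subspace lies strictly between them.
\end{enumerate}
\end{Observation}

\begin{proof}
(i) A common complement forces equal dimensions. Conversely, choose complements of $W\cap W'$ in $W$ and in $W'$, and take the graph of an isomorphism between them.

(ii) The common complements $\Gamma_i$ are the graphs of the isomorphisms $\phi_i\colon W\to W'$, and $S$ is stable just when $\phi_1(S)=\phi_2(S)$. If the condition holds, a maximal chain of stable subspaces shows that $d$ divides $\dim W$. Conversely, make $W$ into a vector space over $\F_{\ell^d}$. Let $\phi_2=\phi_1\circ\lambda$, where $\lambda$ is multiplication by a generator of $\F_{\ell^d}^\times$. The stable subspaces are then the $\F_{\ell^d}$-subspaces.
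\end{proof}

\begin{Theorem}\label{Arithmetic}
The field $E$ interprets $(\N,+,\cdot)$ with parameters from $K$. Its theory in the language of rings, without parameters, is undecidable. In particular this holds for $E=K^\nil$.
\end{Theorem}

\begin{proof}
For $r\geq 1$ let $\CS_r$ be the set of all subspaces of the spaces $Z(h_1)+\dots+Z(h_r)$. By \ref{Norms}, its members are exactly the sets
\[
\{[f]\in Z(h_1)+\dots+Z(h_r)\mid (f,g)=0\},\qquad g,h_1,\dots,h_r\in P^\times .
\]
By \ref{Dioph} and \ref{Span} these form a definable family, so we can quantify over $\CS_r$ in $E$.

By \ref{Span}, the map $\dim\colon\CS_1\to\N$ is surjective. Equality of dimensions is definable by \ref{LinAlg}(i), using a quantifier over $\CS_2$. Addition is definable, because $\dim W=\dim U+\dim U'$ says that $W$ is a direct sum of two subspaces of dimensions $\dim U$ and $\dim U'$.

For each $W\in\CS_1$ there is $W'\in\CS_1$ of the same dimension with $W\cap W'=0$: choose it inside some $Z(h)$ of dimension at least $2\dim W$. Hence divisibility is definable by \ref{LinAlg}(ii). Multiplication is then defined by the identities
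\[
x^2+x=\operatorname{lcm}(x,x+1),\qquad (x+y)^2=x^2+y^2+2xy .
\]

It remains to remove the parameters. Let $\Theta$ be the set of arithmetical sentences that hold in the interpreted structure for every choice of parameters in $E$ for which our formulas interpret a model of Robinson arithmetic $Q$. There is such a choice, so $\Theta$ is a consistent, deductively closed extension of $Q$. If the theory of $E$ were decidable, then $\Theta$ would be decidable. This contradicts the essential undecidability of $Q$ \cite{TMR}.
\end{proof}

\section{Defining the base field}\label{secBase}

\noindent
In this section $K$ is finitely generated over $\F_p$ and $p$ is odd, so $\ell=2$. We show in \ref{BaseField} that $K$ is definable in $E$. We first define an infinite set of constants, and then compare the spaces $Z(x+c)$ as $c$ runs through this set.

We write $\Pf{a_0,\dots,a_n}=\bigotimes_i\langle1,-a_i\rangle$ for Pfister forms. We use the following results.

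\begin{Fact}\label{Cited}
Let $L$ be a finitely generated field of odd characteristic and of transcendence degree $m\geq 1$.
\begin{enumerate}[(i)]
\item \cite{OVV} A Pfister form over $L$ is isotropic if and only if its symbol in $H^*(L,\Z/2)$ vanishes.
\item \textup{(Gabber, \cite[Theorem 2.1]{IT})} Some finite extension of $L$ of odd degree is the function field of a smooth projective variety over a finite field.
\item \cite[Theorem 0.4]{KS} If $L$ is the function field of such a variety, then every nonzero class in $H^{m+1}(L,\Z/2)$ has a nonzero residue at some prime divisor of the variety.
\end{enumerate}
\end{Fact}

\begin{Corollary}\label{Hasse}
Let $L/K$ be finite and let $\varphi$ be an anisotropic $(n+1)$-fold Pfister form over $L$. Then $\varphi$ stays anisotropic over the henselization of $L$ at some valuation with finite residue field.
\end{Corollary}

\begin{proof}
By \ref{Cited}(i) it suffices to prove the following for finitely generated $L$ of characteristic $p$ and any transcendence degree $m$: each nonzero $\alpha\in H^{m+1}(L,\Z/2)$ stays nonzero over such a henselization. For $m=0$ take the trivial valuation.

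Let $m\geq1$. We may replace $L$ by an extension of odd degree, since $\alpha$ stays nonzero there and valuations can be restricted. By \ref{Cited}(ii) and (iii), $\alpha$ then has a nonzero residue at a prime divisor $v$. Induction gives a valuation $\bar w$ of the residue field $Lv$ for this residue. Let $w$ be the composite of $v$ and $\bar w$. The henselization of $(L,w)$ carries an unramified extension of $v$ whose residue field is the henselization of $(Lv,\bar w)$. So $\alpha$ still has a nonzero residue there.
\end{proof}

\noindent
Let $k_0=\bigcup_j\F_{p^{p^j}}\subseteq P$. The $p^j$-th iterate of $\wp$ is $x\mapsto x^{p^{p^j}}-x$, so $k_0$ is the set of elements killed by some iterate of $\wp$.

\begin{Proposition}\label{Constants}
There is a set $\Phi$, definable in $P$, with $k_0\subseteq\Phi\subseteq P\cap\overline{\F}_p$.
\end{Proposition}

\begin{proof}
For $a,b,u_2,\dots,u_n,g\in P^\times$ let $\varphi=\Pf{a,b,u_2,\dots,u_n}$ and
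\[
S=\bigl\{x\in P\bigm| \varphi\text{ is isotropic over }P\bigl(\sqrt{a+g^2x^2}\bigr)\bigr\}.
\]
These sets form a definable family, and each contains $0$. Call $S$ \emph{inductive} if $\wp(y)\in S$ implies $y\in S$ for all $y\in P$. Let $\Phi$ be the intersection of the inductive members of the family. Then $\Phi$ is definable and contains $k_0$. Given $x\in P$ transcendental over $\F_p$, we construct an inductive $S$ that omits $x$.

\smallskip
Let $L=K(x)$. Complete $1/x$ to a transcendence basis of $L/\F_p$, and extend the lexicographic monomial valuation for this basis to a valuation $w$ of $L$. Then $w(x)<0$ and the residue field $Lw$ is finite. The value group $wL$ is isomorphic to $\Z^n$ and has a least positive element $\gamma$.

Choose $t$ in the valuation ring whose residue generates $Lw$ over $\F_p$, and let $\pi$ be the minimal polynomial of this residue. Adding an element of value $\gamma$ to $t$ if necessary, we may assume $w(\pi(t))=\gamma$. Then $F=\F_p(t)$ is a rational function field. The valuation $w$ lies over the place $\mathfrak p=(\pi(t))$ of $F$ and has the same residue field.

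Let $\mathfrak q$ be another place of $F$. Choose $a\in F$ that is a unit with nonsquare residue at both places. The quaternion algebra over $F$ ramified exactly at $\mathfrak p$ and $\mathfrak q$ is split by $F(\sqrt a)$, so it equals $(a,b)$ for some $b\in F^\times$. The order of $b$ at $\mathfrak p$ is odd, whence $w(b)\notin2wL$. Choose $u_i\in L^\times$ such that $w(b),w(u_2),\dots,w(u_n)$ is a basis of $wL/2wL$. Finally, take $g_0\in F$ with simple zeros at $\mathfrak p$ and $\mathfrak q$, and take $g\in P$ with $\wp(1/g)=1/g_0$. Every valuation $w'$ of $P$ above $\mathfrak p$ or $\mathfrak q$ then satisfies
\[
(*)\qquad\qquad w'(a)=0\quad\text{and}\quad w'(g)=w'(g_0)/p>0 .\qquad\qquad
\]
Let $S$ be the set defined by these parameters.

\smallskip\noindent
\textit{Claim 1.} $x\notin S$.

Let $H$ be the henselization of $(L,w)$. The form $\varphi$ is an orthogonal sum of $2^n$ scalar multiples of $\langle1,-a\rangle$, and the values of these scalars are distinct modulo $2wL$. Since $a$ has nonsquare residue, $\langle1,-a\rangle$ is anisotropic over $H$ and represents only elements with value in $2wL$. So $\varphi$ is anisotropic over $H$. By Springer's theorem on extensions of odd degree, it is anisotropic over the henselian field $HP$. There $w(gx)\leq\gamma/p-\gamma<0$, so $a+g^2x^2$ is a square in $HP$. The claim follows.

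\smallskip\noindent
\textit{Claim 2.} $S$ is inductive.

Suppose $\wp(y)\in S$ and $y\notin S$. Take a finite subextension $M$ of $P/K$ that contains $y$ and all the parameters, and such that $\varphi$ is isotropic over $M(\sqrt{a+g^2\wp(y)^2})$. By \ref{Hasse} there is a henselian valued field $(H',w')$ with finite residue field that contains $M(\sqrt{a+g^2y^2})$ and over which $\varphi$ is anisotropic.

The restriction of $w'$ to $F$ is nontrivial, because the residue field is finite. As $(a,b)$ does not split over $H'$, this restriction is $\mathfrak p$ or $\mathfrak q$. Thus $(*)$ applies. If $w'(gy)>0$, then $a$ is a square in $H'$ and $\varphi$ is isotropic over $H'$. So $w'(y)\leq-w'(g)<0$, and
\[
w'(g\,\wp(y))=w'(g)+p\,w'(y)<0 .
\]
But now $a+g^2\wp(y)^2$ is a square in $H'$. By the choice of $M$, the form $\varphi$ is isotropic over $H'$, a contradiction.
\end{proof}

\begin{Lemma}\label{Independent}
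Let $x\in P$ be transcendental over $\F_p$, with distinct $K$-conjugates $x_1,\dots,x_r$. Call $c\in P\cap\overline{\F}_p$ \emph{good} for $x$ if the classes $[x_i+c']$, where $1\leq i\leq r$ and $c'$ runs through the $K$-conjugates of $c$, are linearly independent in $V$. Then infinitely many $c\in k_0$ are good. If $r=1$, then all but finitely many $c\in P\cap\overline{\F}_p$ are good.
\end{Lemma}

\begin{proof}
Let $Y$ be a smooth affine variety over $\overline{\F}_p$ with function field $\overline{\F}_pK(x_1,\dots,x_r)$. Write $x_i=y_i^{p^{m_i}}$, where $y_i$ is not a $p$-th power in this field. Shrink $Y$ so that each $y_i$ is a smooth morphism $Y\to\mathbb A^1$, and so that $(x_i,x_j)\colon Y\to\mathbb A^2$ is flat whenever $x_i,x_j$ are algebraically independent.

After excluding finitely many $c$, each $x_i+c'$ vanishes along some prime divisor $D_{i,c'}$ of $Y$. Its order there is $p^{m_i}$, which is odd. By \ref{Symbols}, $c$ is good provided that no function $x_j+c''$ with $(j,c'')\neq(i,c')$ vanishes along $D_{i,c'}$. This is automatic when $j=i$, which settles the case $r=1$. By flatness it is also automatic when $x_i,x_j$ are algebraically independent.

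For each remaining pair $i\neq j$, take an irreducible $R\in\F_p[U,U']$ with $R(-x_i,-x_j)=0$. Let $c\in\F_{p^N}$ with $N$ a power of $p$. If $x_j+c''$ vanishes along $D_{i,c'}$, then $R(c',c'')=0$. Applying a power of Frobenius, we get $R(c,c^{p^e})=0$ for an integer $e$ with $|e|\leq N/2$.

For $e\geq0$ the polynomial $R(U,U^{p^e})$ is nonzero. Otherwise $x_j=x_i^{p^e}$. This is false for $e=0$. For $e>0$ it would make $x_i$ algebraic over $\F_p$, since $x_j$ is the image of $x_i$ under an automorphism of finite order. Likewise $R(U^{p^{-e}},U)\neq0$ for $e<0$. Hence only $O(Np^{N/2})$ of the $p^N$ elements of $\F_{p^N}$ fail to be good, and we let $N$ grow.
\end{proof}

\begin{Theorem}\label{BaseField}
If $K$ is finitely generated over $\F_p$ and $p$ is odd, then $K$ is definable in $E$. In particular $K$ is definable in $K^\nil$.
\end{Theorem}

\begin{proof}
Let $\F_q=K\cap\overline{\F}_p$ and let $\Phi$ be as in \ref{Constants}. The $K$-conjugates of $c\in\Phi$ are the elements $c^{q^i}$. Let $d(c)$ be their number. Fix $t\in K\setminus\F_q$. By the case $r=1$ of \ref{Independent} there is $n_0\in\N$ with
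\[
\dim Z(t+c)\leq d(c)\leq\dim Z(t+c)+n_0\qquad\text{for all }c\in\Phi .
\]
Let $B$ be the set of all $x\in P$ such that every $c\in\Phi$ with $(x+c)(x+c^q)\neq0$ satisfies
\begin{enumerate}[(a)]
\item $[x+c^q]\in Z(x+c)$, and
\item $\dim Z(x+c)\leq\dim Z(t+c)+n_0$.
\end{enumerate}
By \ref{Span} and the proof of \ref{Arithmetic}, $B$ is definable in $E$. It contains $K$, because for $x\in K$ the conjugates of $x+c$ are the $d(c)$ elements $x+c^{q^i}$.

Now let $x\in B$ be transcendental over $\F_p$ and of degree $r$ over $K$. Let $c\in k_0$ be good for $x$. Then $Z(x+c)$ has as a basis the classes $[x'+c']$ with $(x',c')$ in the orbit of $(x,c)$ under $\Gal(P/K)$. By (a) and goodness, $(x,c^q)$ belongs to this orbit. So the stabiliser of $x$ is transitive on the conjugates of $c$, and the orbit has $r\,d(c)$ elements. Now (b) gives
\[
r\,d(c)\leq d(c)+n_0 .
\]
By \ref{Independent} this holds for infinitely many $c$, so for arbitrarily large $d(c)$. Hence $r=1$ and $x\in K$.

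For every $x\in P^\times$, at least one of $x$ and $tx$ is transcendental over $\F_p$. Consequently $K=\{x\in B\mid tx\in B\}$.
\end{proof}

\begin{Remark}
The definition in \ref{BaseField} uses universal quantifiers. We do not know whether $K$ is diophantine in $K^\nil$, or whether Hilbert's tenth problem over $K^\nil$ is unsolvable. For global function fields the proof of \ref{Dioph} breaks down, as \ref{OneVariable} shows. For $K^{\mathrm{solv}}$ the formula in \ref{Dioph} defines the whole field, since $\wp$ is surjective there.
\end{Remark}

\end{document}
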